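\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\df}{\ {\overset{\rm def}{=}}\ }
\newcommand{\dd}{{\rm d}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cL}{{\cal L}}

\begin{document}

\title{The Szekeres metrics with $M<0$\\ and an arbitrary cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krasi\'nski showed that, when $\Lambda=0$, a Szekeres metric with mass function
$M<0$ and no shell crossings has negative density $\rho$. We find the exact range
of validity of this statement for all $\Lambda$, in both classes of the metrics.
It holds on each single flow line with $k^3+\zeta\Lambda M^2<0$, where $k$ is the
curvature function and $\zeta\in(1.03,\,1.08)$ is fixed by the only zero of an
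elliptic integral. The constant is sharp: beyond it, dust with $M<0$ and $\rho>0$
can bounce without shell crossings. If a space of constant time is complete, then
for every $\Lambda$ the absence of shell crossings and $M<0$ somewhere still force
$\rho<0$ somewhere, although possibly only in two small balls. Necessary and
sufficient conditions for no shell crossings with $M<0$ are given for all
$\Lambda$.
\end{abstract}

\section{Motivation and summary}\label{intro}

We use the signature $(+,-,-,-)$ and write partial derivatives with a comma. The
cosmological constant $\Lambda$ is arbitrary, and $\Lambda>0$ means repulsion. All
arbitrary functions are smooth.

The dust solutions of Szekeres \cite{Szek1975}, with $\Lambda$ included
\cite{BaSS1984,PlKr2024}, have in comoving coordinates the form
\begin{equation}\label{metric}
\dd s^2=\dd t^2-{\rm e}^{2\alpha}\dd z^2-{\rm e}^{2\beta}
\left(\dd x^2+\dd y^2\right),
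\end{equation}
where ${\rm e}^{\beta}=\Phi(t,z)/\cE$ and
\begin{equation}\label{E}
\cE=A\left(x^2+y^2\right)+2B_1x+2B_2y+C,\qquad
g\df 4\left(AC-{B_1}^2-{B_2}^2\right).
\end{equation}
The coefficients of $\cE$ depend on $z$ only. The surfaces of constant $t$ and $z$
will be called {\it shells}. Their Gauss curvature is $g/\Phi^2$, so $g>0$, $g=0$
and $g<0$ give the quasispherical, quasiplane and quasihyperbolic types. We do not
scale $g$ to $\pm1$, so that the type may change with $z$. The function $\Phi$
obeys
\begin{equation}\label{evol}
{\Phi,_t}^2=\cU(\Phi)\df-k+\frac{2M}{\Phi}+\frac{\Lambda}{3}\Phi^2,\qquad
\Phi,_{tt}=-\frac{M}{\Phi^2}+\frac{\Lambda}{3}\Phi .
\end{equation}

In class I ($\beta,_z\neq0$), $k<g$ and $M$ are functions of $z$, and
${\rm e}^{\alpha}=|Y|/\sqrt{g-k}$. Here $Y$ and two more quantities that we shall
need are
\begin{equation}\label{classI}
Y=\Phi,_z+\Phi\sigma,\qquad \mu=M,_z+3M\sigma,\qquad
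\gamma=\tfrac12k,_z+k\sigma,\qquad \sigma\df-\cE,_z/\cE .
\end{equation}

In class II ($\beta,_z=0$), $k=g$ and $M$ are constants,
$\cE=1+\frac14k(x^2+y^2)$, $\Phi=\Phi(t)$ and ${\rm e}^{\alpha}=|Y|$, with
\begin{gather}
Y=\lambda(t,z)+\Phi\sigma,\qquad \mu=X+3M\sigma,\qquad \gamma=k\sigma-U-kW,
\label{classII}\\
\sigma=\left[\tfrac12U\left(x^2+y^2\right)+V_1x+V_2y+2W\right]/\cE,
\label{sigmaII}\\
\Phi,_t\lambda,_t-\Phi,_{tt}\lambda=U+kW+X/\Phi. \label{lambda}
\end{gather}
The functions $U,V_1,V_2,W,X$ of $z$ are arbitrary. As in Ref.~\cite{Kras2026}, we
leave aside the degenerate class II metrics with constant $\Phi$.

In both classes $\mu$ and $\gamma$ are constant along each flow line of the dust,
and the mass density is
\begin{equation}\label{rho}
\kappa c^2\rho=\frac{2\mu}{\Phi^2Y},\qquad \kappa=8\pi G/c^4 .
\end{equation}
A zero of $Y$ is a {\it shell crossing}. We call a flow line with $M<0$
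{\it regular} if $Y\neq0$ on it for all real $t$.

For $M>0$ and $\Lambda=0$, the conditions for no shell crossings are known from
Refs.~\cite{HeLa1985,HeKr2002,HeKr2008}. Spherical dust with $M>0$ and $\Lambda>0$,
including its shell crossings and bounces, was studied for example in
Refs.~\cite{DJCJ2001,WaAn2009,SuIz2011}. The case $M<0$ was taken up by
Krasi\'nski \cite{Kras2026}. He assumed $\Lambda=0$ and proved that the conditions
for no shell crossings then imply $\rho<0$ everywhere. There is reason to doubt
that this survives when $\Lambda>0$, since fluid configurations of positive density
with a Schwarzschild--de Sitter exterior of negative mass have been constructed
\cite{MbPa2014,ArVe2026}. These rely on pressure, however, and do not settle the
question for dust. Here we settle it for the Szekeres metrics.

Section \ref{solns} describes the solutions of (\ref{evol}) with $M<0$ and gives
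one formula for $Y$ that covers both classes. In Sec.~\ref{cond} this formula
yields necessary and sufficient conditions for a flow line to be regular. For
$\Lambda>0$ they involve an elliptic integral, whose sign is determined in
Sec.~\ref{crit}. Section \ref{global} deals with complete spaces of constant $t$,
and Sec.~\ref{sumconc} collects the conclusions. The main results are the following
two theorems.

\medskip

\noindent{\bf Theorem 1.} {\it There is a number $\zeta$, with $1.03<\zeta<1.08$,
for which the following holds in both classes and for every $\Lambda$. On a regular
flow line with $M<0$ and
\begin{equation}\label{main}
k^3+\zeta\Lambda M^2<0
\end{equation}
the density is negative at all times. With equality in place of {\rm(\ref{main})},
$\rho\leq0$. Conversely, let any numbers $M<0$, $\Lambda>0$ and $k$ with
$k^3+\zeta\Lambda M^2>0$ be given. Then each class contains a metric in which these
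values are taken inside an open set of regular flow lines with $\rho>0$.}

\medskip

For $\Lambda\leq0$ and $M<0$, Eq.~(\ref{evol}) requires $k<0$, so (\ref{main})
holds automatically. The theorem of Ref.~\cite{Kras2026} is thus contained in the
case $\Lambda=0$.

\medskip

\noindent{\bf Theorem 2.} {\it Let a Szekeres spacetime with any $\Lambda$ have a
complete space of constant $t$, as defined in Sec.~{\rm\ref{global}}. If $M<0$
somewhere and the flow lines with $M<0$ are regular, then $\rho<0$ somewhere in the
region $M<0$. The conclusion cannot be strengthened to ``everywhere'': for each
$\Lambda>0$ there are nonsingular models on $\mathbb{R}\times S^3$ with $M<0$ on
all shells and $\rho>0$ outside two comoving balls. At the instant of maximum
compression these balls fill an arbitrarily small fraction of the volume.}

\section{The solutions of (\ref{evol}) with $M<0$}\label{solns}

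Let $M<0$, so that $\cU\to-\infty$ as $\Phi\to0$.

For $\Lambda\geq0$ we have $\dd\cU/\dd\Phi>0$, and $\cU$ has one positive zero
$\Phi_B$ (for $\Lambda=0$ this needs $k<0$). The function $\Phi$ decreases from
infinity to $\Phi_B$, which it reaches at some $t=t_B$, and returns to infinity.

For $\Lambda<0$ the function $\cU$ is strictly concave, and $\Phi$ oscillates
between its two simple zeros $\Phi_B<\Phi_C$. Then $t_B$ denotes one of the
instants at which $\Phi=\Phi_B$. In the limiting case of a double zero, $\Phi$ is
constant in time; we call such a shell static.

In all cases $\Phi$ is positive and defined for all real $t$.

Along each flow line, in both classes,
\begin{align}
\Phi,_tY,_t-\Phi,_{tt}Y&=\frac{\mu}{\Phi}-\gamma, \label{first}\\
Y,_{tt}&=\left(\frac{2M}{\Phi^3}+\frac{\Lambda}{3}\right)Y-\frac{\mu}{\Phi^2}.
\label{second}
\end{align}
In class I these follow by differentiating the two equations (\ref{evol}) by $z$
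and using ${\Phi,_t}^2-\Phi\Phi,_{tt}=-k+3M/\Phi$. In class II, the same identity
and (\ref{lambda}) give (\ref{first}), whose $t$-derivative gives (\ref{second}).
The observation that one linear equation governs both classes is due to Goode and
Wainwright \cite{GoWa1982}.

On a nonstatic shell, write $\Phi=F(t-t_B;k,M)$. The function $F$ is smooth in its
three arguments and even in the first one, because it solves the second of
(\ref{evol}) with the initial data $(\Phi_B(k,M),0)$. Differentiating the first of
(\ref{evol}) by the parameters, we see that $F,_M$ and $F,_k$ obey (\ref{first})
with $(\mu,\gamma)=(1,0)$ and $(0,\frac12)$, respectively. The smooth solutions of
the homogeneous equation are the constant multiples of $\Phi,_t$, since
$\Phi,_{tt}\neq0$ at the turning points. Therefore
\begin{equation}\label{Ysol}
Y=\mu F,_M+2\gamma F,_k-\theta\,\Phi,_t
\end{equation}
with a constant $\theta$. In class I, comparison of the parts odd in $t-t_B$ gives
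$\theta=t_{B,z}$. In class II, $\theta(z)$ is the integration function of
(\ref{lambda}).

The time needed to go from $\Phi_B$ to $\Phi$ is
\begin{equation}\label{tau}
\tau(\Phi;k,M)=\int_{\Phi_B}^{\Phi}\frac{\dd\Phi'}{\sqrt{\cU(\Phi')}} .
\end{equation}
On the two monotonic stretches of $\Phi$ adjacent to $t_B$ we have
$\tau(F;k,M)=|t-t_B|$. Hence $F,_M=-\sqrt{\cU}\,\tau,_M$ and
$F,_k=-\sqrt{\cU}\,\tau,_k$ there, and (\ref{Ysol}) becomes
\begin{equation}\label{YT}
Y=\sqrt{\cU}\,\left[T(\Phi)-\theta\,{\rm sign}(t-t_B)\right],\qquad
T\df-\mu\,\tau,_M-2\gamma\,\tau,_k .
\end{equation}
From $\tau,_{\Phi}=\cU^{-1/2}$ we obtain
\begin{equation}\label{Tprime}
T,_{\Phi}=\left(\mu/\Phi-\gamma\right)\cU^{-3/2}.
\end{equation}
At $t=t_B$, where $\Phi,_{tt}>0$, Eq.~(\ref{first}) gives
\begin{equation}\label{delta}
\Phi,_{tt}\,Y\big|_{t=t_B}=\gamma-\mu/\Phi_B\df\delta .
\end{equation}

\section{Conditions for no shell crossings}\label{cond}

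The signs of $Y,\mu,\gamma,\theta$ can be reversed together without changing the
geometry. In class I this is done by $z\to-z$, and in class II by reversing
$\lambda,U,V_1,V_2,W,X$. So it suffices to find when $Y>0$ for all $t$. With this
convention, kept from now on, $\rho$ has the sign of $\mu$.

By (\ref{YT}) and (\ref{delta}), $Y$ is positive at $t_B$ and on both adjacent
stretches if and only if
\begin{equation}\label{crit0}
\delta>0\quad{\rm and}\quad|\theta|<T(\Phi)\ \ \hbox{for all $\Phi$ with }
\cU(\Phi)>0 .
\end{equation}
For $\Lambda\geq0$ this covers the whole flow line.

\bigskip
\centerline{\it 3.1. The case $\Lambda\leq0$}
\bigskip

Suppose that $M<0$, $Y>0$ and $\mu\geq0$. Then (\ref{second}) gives $Y,_{tt}<0$. A
strictly concave function cannot be positive on the whole real axis. Hence
{\it $\rho<0$ on every regular flow line}, which is Theorem 1 for $\Lambda\leq0$.
This step is a variant of the focusing argument of Raychaudhuri \cite{Rayc1955}. We
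now find which flow lines are regular.

Let $\Lambda=0$ and $\delta>0$. If $\gamma>0$, or if $\gamma=0$ (and so $\mu<0$),
then (\ref{Tprime}) shows that $T\to-\infty$ as $\Phi\to\infty$, and (\ref{crit0})
fails. If $\gamma<0$, then $\mu/\gamma>\Phi_B$, and $T$ has its absolute minimum at
$\Phi=\mu/\gamma$. The explicit solution \cite{Kras2026} is
\begin{equation}
\Phi=(M/k)(\cosh\eta+1),\qquad \tau=|M||k|^{-3/2}(\sinh\eta+\eta),\qquad\eta\geq0 .
\end{equation}
With $a\df\mu/M$ and $b\df\gamma/k$ it gives
$T=(3b-a)\tau+(a-2b)\Phi/\sqrt{\cU}$. Evaluating this at the minimum, we find that
$Y>0$ for all $t$ if and only if
\begin{equation}\label{L0}
a>2b>0,\qquad
|\theta|<\frac{b|M|}{|k|^{3/2}}\left[3\sinh\eta_m-\eta_m(\cosh\eta_m-2)\right],
\end{equation}
where $\eta_m>0$ is defined by $\cosh\eta_m=a/b-1$.\footnote{The bound on $t_{B,z}$
in Eq.~(3.16) of Ref.~\cite{Kras2026} was obtained by testing one value of $\eta$,
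and is not always sufficient. For $\cE,_z=0$ and $a\searrow2b$ it has a positive
limit, whereas the bound in (\ref{L0}) tends to zero. This does not affect the
theorem of that paper.}

Let $\Lambda<0$, and let $2\Pi(k,M)$ be the period of $F$. Differentiating
$F(t+2\Pi)=F(t)$ by $M$ and $k$ we get
\begin{equation}
Y(t+2\Pi)=Y(t)-2\left(\mu\Pi,_M+2\gamma\Pi,_k\right)\Phi,_t(t).
\end{equation}
The last term accumulates over many periods, so it must vanish if $Y$ is to keep
its sign. At $\Phi=\Phi_C$ we have $\Phi,_{tt}<0$, so by (\ref{first}) $Y>0$ there
means $\gamma<\mu/\Phi_C$. Together with $\delta>0$ this implies $\mu<0$,
$\gamma<0$ and $\Phi_B<\mu/\gamma<\Phi_C$, and $T$ is again smallest at
$\mu/\gamma$. Thus $Y>0$ for all $t$ if and only if
\begin{equation}\label{Lneg}
\mu/\Phi_B<\gamma<\mu/\Phi_C,\qquad \mu\Pi,_M+2\gamma\Pi,_k=0,\qquad
|\theta|<T(\mu/\gamma).
\end{equation}
On a static shell (\ref{second}) reads $Y,_{tt}=\Lambda Y-\mu/\Phi^2$. Then $Y$
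oscillates harmonically about $\mu/(\Lambda\Phi^2)$, and the condition is that the
amplitude be smaller than this number.

\bigskip
\centerline{\it 3.2. The case $\Lambda>0$}
\bigskip

Let $\delta>0$. If $\gamma<0$, the minimum of $T$ is at $\mu/\gamma$, as before. If
$\gamma\geq0$, then $\gamma\Phi-\mu\geq\Phi_B\delta>0$ for all $\Phi\geq\Phi_B$, so
$T$ strictly decreases to a limit $T_\infty$. Hence $Y>0$ for all $t$ if and only
if
\begin{equation}\label{Lpos}
\gamma>\mu/\Phi_B\qquad{\rm and}\qquad
\begin{cases}
|\theta|<T(\mu/\gamma)&\hbox{when }\gamma<0,\\
|\theta|\leq T_\infty&\hbox{when }\gamma\geq0 .
\end{cases}
\end{equation}
In particular, on a regular flow line
\begin{equation}\label{gammapos}
\rho\geq0\ \Longrightarrow\ \gamma>0\ \ {\rm and}\ \ T_\infty\geq0 .
\end{equation}

To calculate $T_\infty$ we introduce
\begin{equation}\label{scales}
H=\sqrt{\Lambda/3},\qquad L=\left(\frac{2|M|}{H^2}\right)^{1/3},\qquad
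\chi=-\frac{k}{H^2L^2}=-\frac{k}{\left(4\Lambda M^2/3\right)^{1/3}},\qquad
u=\frac{L}{\Phi}.
\end{equation}
Then $\cU=H^2L^2P(u)/u^2$, where
\begin{equation}\label{P}
P(u)=1+\chi u^2-u^3,\qquad uP,_u=2P-2-u^3 .
\end{equation}
The only positive zero of $P$ is $u_B=L/\Phi_B$, and it is simple. Let $\cC(u)$ be
a contour in the complex $v$-plane that starts at $v=u$ with $\sqrt{P}>0$, stays
close to the segment $[u,u_B]$, goes once around $u_B$ and returns to $u$. Then
\begin{equation}\label{Htau}
H\tau=\int_u^{u_B}\frac{\dd v}{v\sqrt{P(v)}}
=\frac12\int_{\cC(u)}\frac{\dd v}{v\sqrt{P(v)}} .
\end{equation}
The contour can be kept fixed under small changes of $\chi$, so we may
differentiate under the integral sign. The differentiated integrand is regular at
$v=0$. Therefore, as $u\to0$, the derivative of $H\tau$ by $\chi$ at fixed $u$
tends to
\begin{equation}\label{Jdef}
J(\chi)\df-\frac14\int_{\cC(0)}\frac{v\,\dd v}{P(v)^{3/2}},
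\end{equation}
which is a real analytic function on the whole $\chi$-axis. In the same limit
$u\,\partial(H\tau)/\partial u=-1/\sqrt{P(u)}\to-1$. At fixed $\Phi$ we have
$u,_M=u/(3M)$, $\chi,_M=-2\chi/(3M)$ and $\chi,_k=-L/(2|M|)$. So
\begin{equation}
H\tau,_M\to\frac{1+2\chi J}{3|M|},\qquad H\tau,_k\to-\frac{LJ}{2|M|},
\end{equation}
and (\ref{YT}) gives
\begin{align}
3H|M|\,T_\infty&=3L\gamma J-\mu\left(1+2\chi J\right) \label{Tinf1}\\
&=3L\delta J-\mu\left[1-\left(u_B+2/{u_B}^2\right)J\right]. \label{Tinf2}
\end{align}
In the second line we used $\gamma=\delta+\mu u_B/L$ and $\chi=u_B-1/{u_B}^2$. (As
a check, the Friedmann solution $Y=\Phi$ has $\mu=3M$ and $\gamma=k$. Then
(\ref{Tinf1}) gives $T_\infty=1/H$, which is indeed the limit of
$\Phi/\sqrt{\cU}$.)

Consider a regular flow line with $\mu\geq0$. If $J<0$, then (\ref{Tinf2}) gives
$T_\infty<0$, contrary to (\ref{gammapos}). If $J=0$, then (\ref{Tinf2}) and
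(\ref{gammapos}) give $\mu=0$. Thus, on regular flow lines,
\begin{equation}\label{signs}
J(\chi)<0\ \Longrightarrow\ \rho<0,\qquad\quad
J(\chi)=0\ \Longrightarrow\ \rho\leq0 .
\end{equation}

By (\ref{Lpos}) and (\ref{Tinf1}), a flow line is regular and has $\rho\geq0$
exactly when
\begin{equation}\label{poscond}
0\leq\mu<\gamma\Phi_B,\qquad
\mu\left(1+2\chi J\right)+3H|M||\theta|\leq3L\gamma J .
\end{equation}
If $J>0$, this is fulfilled for every $\gamma>0$ and all sufficiently small
$\mu\geq0$ and $|\theta|$.

Such data do occur. Let $k_0$ and $M_0<0$ be any numbers for which $J>0$, and let
$\epsilon>0$ be small. In class I take a constant $g>k_0$ and
\begin{equation}\label{exI}
\cE=1+\tfrac14g\left(x^2+y^2\right),\qquad t_B=0,\qquad k=k_0+2z,\qquad
M=M_0+\epsilon z .
\end{equation}
Then $(\mu,\gamma,\theta)=(\epsilon,1,0)$. So (\ref{poscond}) holds with strict
inequalities on all shells in some interval $|z|\leq z_0$. For $g>0$ the shells are
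compact, and the inequalities survive $C^1$-small changes of all the arbitrary
functions. The symmetry of (\ref{exI}) is therefore inessential. In class II take
$k=k_0$, $M=M_0$, $U=-1$, $V_1=V_2=W=\theta=0$ and $X=\epsilon$. Then
$(\mu,\gamma,\theta)=(\epsilon,1,0)$ at $x=y=0$, and the strict inequalities hold
for all small $x$ and $y$.

So, for $\Lambda>0$, regular flow lines with $M<0$ and $\rho>0$ exist precisely for
those $k$ and $M$ at which $J(\chi)>0$.

\section{The critical value of $\chi$}\label{crit}

\centerline{\it 4.1. The range $\chi\leq0$}
\bigskip

Using the second of (\ref{P}) one verifies that
\begin{equation}
-\frac{v}{2P^{3/2}}=\frac{2v(1-v^3)}{(2+v^3)^2\sqrt{P}}
-\frac{\dd}{\dd v}\left[\frac{v^2}{(2+v^3)\sqrt{P}}\right].
\end{equation}
The expression in square brackets vanishes at both ends of $\cC(0)$. The remaining
term is integrable at $u_B$, so the contour can be collapsed onto the real axis:
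\begin{equation}\label{Jreal}
J(\chi)=2\int_0^{u_B}\frac{v\,(1-v^3)\,\dd v}{(2+v^3)^2\sqrt{1+\chi v^2-v^3}} .
\end{equation}
For $\chi\leq0$ we have $P(1)=\chi\leq0$, so $u_B\leq1$ and $J>0$.

\bigskip
\centerline{\it 4.2. Existence and location of a zero}
\bigskip

For small $\chi$ we expand $P^{-3/2}$ in (\ref{Jdef}) by the binomial formula and
use the loop integral for the Beta function,
\begin{equation}
\frac12\int_{\cC(0)}\frac{v^{2n+1}\,\dd v}{(1-v^3)^{n+3/2}}
=\frac13\,{\rm B}\left(\frac{2n+2}{3},\,-n-\frac12\right).
\end{equation}
Since $\binom{-3/2}{n}=\Gamma(-\frac12)/[n!\,\Gamma(-n-\frac12)]$, the result is
\begin{equation}\label{series}
J=\sum_{n=0}^{\infty}J_n\chi^n,\qquad
J_n=\frac{\sqrt{\pi}\;\Gamma\left((2n+2)/3\right)}
{3\,n!\;\Gamma\left((1-2n)/6\right)} .
\end{equation}
To five decimal places $J_0=0.14373$ and $J_1=-0.07790$, while $J_2=-1/12$. The
other coefficients follow from
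\begin{equation}\label{rec}
J_{n+3}=-\frac{(2n+5)^2}{27(n+2)(n+3)}\,J_n .
\end{equation}
The series converges for $|\chi|^3<27/4$, and by analyticity it equals $J$ on this
interval.

The factor in (\ref{rec}) is at most $25/162$ in absolute value. So, for
$0<\chi<1$, the terms with a fixed value of $n$ modulo 3 alternate in sign and
decrease in size. The remainder after the term $n=8$ therefore lies between
$J_9\chi^9<0$ and $J_{10}\chi^{10}+J_{11}\chi^{11}>0$. For $0<\chi\leq0.93$ both
bounds are smaller than $0.0003$ in absolute value. To four decimal places, the sum
up to $n=8$ is $+0.0010$ at $\chi=0.92$ and $-0.0011$ at $\chi=0.93$. Hence
\begin{equation}\label{bracket}
J(0.92)>0>J(0.93).
\end{equation}

\bigskip
\centerline{\it 4.3. Uniqueness of the zero}
\bigskip

Let a prime denote $\dd/\dd\chi$, and let $D\df27+4\chi^3$. The recurrence
(\ref{rec}) and $J_2=-1/12$ are equivalent to
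\begin{equation}\label{ode}
\cL J\df DJ''+24\chi^2J'+25\chi J=-9/2 .
\end{equation}
By analyticity, (\ref{ode}) holds for all real $\chi$. For $\chi>0$ we compare $J$
with
\begin{equation}
f=\chi D^{-7/6}>0,\qquad \cL f=-189\,\chi^2D^{-13/6}<0 .
\end{equation}
Since $D'=12\chi^2$, we have
\begin{equation}\label{wronsk}
\left[D^2f^2\,(J/f)'\right]'=D\left(f\,\cL J-J\,\cL f\right).
\end{equation}
The right-hand side is negative wherever $J\leq0$.

Let $\chi_*$ be the smallest zero of $J$. It exists and is positive by Secs.~4.1
and 4.2, and $(J/f)'\leq0$ at $\chi_*$. By (\ref{wronsk}), $(J/f)'<0$ and $J<0$
immediately to the right of $\chi_*$. If $J$ had a next zero, then (\ref{wronsk})
would make $J/f$ strictly decreasing between the two zeros, which is impossible.
Together with (\ref{bracket}) this shows that
\begin{equation}\label{Jsign}
J>0\ \ {\rm for}\ \ \chi<\chi_*,\qquad J<0\ \ {\rm for}\ \ \chi>\chi_*,\qquad
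0.92<\chi_*<0.93 .
\end{equation}

We define
\begin{equation}
\zeta\df\tfrac43\,{\chi_*}^3,\qquad\hbox{so that}\quad1.03<\zeta<1.08 .
\end{equation}
By (\ref{scales}), $k^3+\zeta\Lambda M^2=\frac43\Lambda M^2({\chi_*}^3-\chi^3)$,
and this has the same sign as $J(\chi)$. Now (\ref{signs}) and the examples at the
end of Sec.~3.2 complete the proof of Theorem 1.

\section{Complete spaces of constant $t$}\label{global}

The examples of Sec.~3.2 occupy only a part of space. We now ask whether they can
be continued to a complete space with $\rho\geq0$.

By a {\it complete space of constant $t$} we mean a hypersurface $\Sigma$, given by
$t=t_0$ in a smooth dust spacetime, that is complete as a Riemannian manifold and
has the following structure. Apart from isolated regular origins, $\Sigma$ is
covered by charts in which the metric is (\ref{metric}), and the surfaces
$z={\rm const}$ of these charts fit together into a foliation by shells. No
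topology is prescribed. The type of quasi-symmetry may change, and there may be
necks (shells with $\beta,_z=0$) and boundaries between regions of class I and
class II.

With ${\cal K}$ denoting the Gauss curvature of a shell, the quantities
\begin{equation}
h\df{\rm e}^{-\alpha}|\beta,_z|,\qquad
m\df\tfrac12\left({\beta,_t}^2+{\cal K}-h^2-\Lambda/3\right)
\end{equation}
are continuous and independent of the chart. In both classes
\begin{equation}\label{hm}
h=\sqrt{g-k}\,/\Phi,\qquad m=M/\Phi^3 .
\end{equation}
The open regions of class I and class II together are dense in $\Sigma$, so $h$ and
$m$ are constant on every shell. At a regular origin $m$ has the limit
$\kappa c^2\rho/6$, which expresses the vanishing of the Weyl tensor there. The
region $M<0$ is the open set $\Omega=\{m<0\}\subset\Sigma$.

\bigskip
\centerline{\it 5.1. The density is negative somewhere}
\bigskip

Suppose that $\Omega$ is not empty, that its flow lines are regular, and that
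$\rho\geq0$ throughout $\Omega$. We shall reach a contradiction. By Sec.~3.1,
$\Lambda>0$. By (\ref{gammapos}), on all flow lines of class I or II in $\Omega$,
\begin{equation}\label{allpos}
Y>0,\qquad \mu\geq0,\qquad \gamma>0 .
\end{equation}
There is no origin in $\Omega$, since $\rho$ would be negative at it.

Every shell in $\Omega$ is a complete surface. Indeed, a geodesic of the shell that
has finite length has an end point in $\Sigma$. As $m$ is constant along the
geodesic, this point lies in $\Omega$, where the foliation is regular. So the
geodesic can be continued within the shell.

Either $h=0$ throughout $\Omega$, and then $\Omega$ is of class II, or $\Omega$
contains shells of class I. In the first case take any shell in $\Omega$, and in
the second any shell of class I. A M\"obius transformation of $(x,y)$, independent
of $z$, brings $\cE$ on this shell to the form $1+\frac14g(x^2+y^2)$. Then, on the
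shell,
\begin{equation}\label{sigform}
\sigma=\frac{s_3\left(x^2+y^2\right)+s_1x+s_2y+s_0}
{1+\frac14g\left(x^2+y^2\right)}
\end{equation}
with constants $s_0,\dots,s_3$. The universal cover of the shell is the whole
sphere, the whole plane, or the whole disk $x^2+y^2<4/|g|$. Each of $Y,\mu,\gamma$
is analytic along the shell and changes only by a positive constant factor from
chart to chart. So the formulae for them, and the inequalities (\ref{allpos}),
extend to the whole cover.

We claim that the cover contains a point $p$ such that
\begin{equation}\label{claim}
2g\,\sigma(p)=4s_3+gs_0,\qquad\hbox{and}\qquad Y\leq2Y(p)\ \ \hbox{on the cover}.
\end{equation}

For $g>0$, the function (\ref{sigform}) is the constant $2s_3/g+s_0/2$ plus a
spherical harmonic of degree one. Let $p$ be a zero of this harmonic. The values of
$Y$ at two antipodal points are positive and add up to $2Y(p)$, so (\ref{claim})
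holds.

For $g\leq0$, note that $\sigma$ cancels in $\mu+3|M|Y/\Phi$, so this sum is
constant on the shell. Both its terms are nonnegative. Hence $Y$ is bounded, and so
is $\sigma$. For $g=0$, $\sigma$ is then a bounded polynomial. For $g<0$, the
numerator of (\ref{sigform}) must vanish on the edge of the disk, so it is a
multiple of the denominator. In both cases $\sigma=s_0$ and $4s_3=gs_0$, and
(\ref{claim}) holds at every point.

In class II we have $g=k$, $s_3=U/2$ and $s_0=2W$. Then (\ref{claim}) reads
$k\sigma(p)=U+kW$, that is $\gamma(p)=0$. This contradicts (\ref{allpos}).

In class I we have $s_3=-A,_z$ and $s_0=-C,_z$, while (\ref{E}) gives
$g,_z=4A,_z+gC,_z$ on our shell. So (\ref{claim}) reads $g,_z=-2g\sigma(p)$.
Differentiating (\ref{hm}) and using (\ref{classI}) at $p$, we obtain
\begin{equation}\label{mono}
m,_z=\frac{\mu(p)}{\Phi^3}-\frac{3mY(p)}{\Phi}>0,\qquad
\left(h^2\right),_z=-\frac{2\gamma(p)}{\Phi^2}-\frac{2h^2Y(p)}{\Phi} .
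\end{equation}
Since $\gamma(p)>0$ and ${\rm e}^{\alpha}=Y/(h\Phi)$, the second equation and
(\ref{claim}) imply, at every point of the shell,
\begin{equation}\label{focus}
\left(1/h\right),_z>\frac{Y(p)}{h\Phi}\geq\frac12\,{\rm e}^{\alpha}.
\end{equation}

On the open set $\Omega_1=\{m<0,\ h>0\}$ let $n=-{\rm e}^{-\alpha}\partial/\partial
z$. This is the unit normal to the shells along which their area element decreases,
so it does not depend on the chart. Follow an integral curve of $n$ from a point at
which $m=m_1<0$ and $h=h_1>0$, and let $\ell$ be the arc length. By (\ref{mono})
and (\ref{focus}),
\begin{equation}\label{along}
\frac{\dd m}{\dd\ell}<0,\qquad \frac{\dd}{\dd\ell}\left(\frac1h\right)<-\frac12 .
\end{equation}
So the curve stays in the set $\{m\leq m_1,\ h\geq h_1\}$, which is closed in
$\Sigma$ and contained in $\Omega_1$. As $\Sigma$ is complete, the curve exists for
all $\ell\geq0$. But then (\ref{along}) makes $1/h$ negative at $\ell=2/h_1$. This
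contradiction proves the first part of Theorem 2.

Following the mass function inwards is a standard device in spherical symmetry, see
for example Ref.~\cite{Hayw1996}. The additional input here is $\gamma>0$, which
comes from regularity at the bounce. It is not enough to exclude shell crossings to
the future of $\Sigma$. To see this, take class II with $\Lambda>0$, $M<0$, $k=0$,
$\sigma=0$ and $X=1$. Then $\mu=1$ and $\gamma=0$, so $T$ increases. For $t_0>t_B$
and a constant $\theta<T(\Phi(t_0))$, Eq.~(\ref{YT}) gives $Y>0$ and $\rho>0$ for
all $t\geq t_0$, and the spaces of constant $t$ are Euclidean.

\bigskip
\centerline{\it 5.2. The negative density can be confined to two small balls}
\bigskip

Let $\Lambda>0$. We take class I with $\cE=1+\frac14(x^2+y^2)$ and $t_B=0$, and use
$z=k\in(0,1)$ as the radial coordinate. Choose $k_1,\epsilon\in(0,1)$, $M_1>0$ and
a smooth function $w(k)$ with $-\epsilon\leq w\leq1$, such that $w=1$ for
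$k\leq k_1/2$ and $w=-\epsilon$ for $k\geq k_1$. Define $M(k)<0$ by
\begin{equation}
\dd M/\dd k=3wM/(2k),\qquad M(1)=-M_1 .
\end{equation}
Then $\mu=3wM/(2k)$, $\gamma=\frac12$ and $\theta=0$. Also $\chi<0$, so $J>0$.

We first check that $Y>0$ for $0<k\leq1$ and all $t$. The scaling property
$F(t;q^2k,q^3M)=qF(t;k,M)$ implies $2kF,_k+3MF,_M=F$. So (\ref{Ysol}) becomes
\begin{equation}
Y=(1-w)F,_k+wF/(2k).
\end{equation}
By (\ref{poscond}) with $\mu=\theta=0$, we have $F,_k>0$ at all times. This gives
$Y>0$ where $0\leq w\leq1$. Where $w<0$, the pair $(k,M)$ lies in a compact subset
of $\{k>0,\ M<0\}$ that depends only on $k_1$ and $M_1$. On this set $J$ has a
positive lower bound and $0<\mu\leq{\rm const}\cdot\epsilon$. So (\ref{poscond})
holds there for small enough $\epsilon$.

Now put $k=\sin^2\psi$ and let $\psi$ run over $[0,\pi]$. The metric becomes
\begin{equation}\label{closed}
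\dd s^2=\dd t^2-4Y^2\sin^2\psi\,\dd\psi^2
-\Phi^2\left(\dd\vartheta^2+\sin^2\vartheta\,\dd\varphi^2\right),
\end{equation}
which is smooth and nondegenerate at $\psi=\pi/2$. Near $\psi=0$ and $\psi=\pi$ we
have $M\propto k^{3/2}$, so $\Phi=R(t)\sin\psi$ and $2Y\sin\psi=R(t)$. There
(\ref{closed}) is a closed Friedmann metric with $R>0$, and both origins are
regular. Thus (\ref{closed}) is a smooth solution on $\mathbb{R}\times S^3$. It has
$M<0$ on all shells, and $\rho>0$ outside the two balls $\sin^2\psi<k_1$.

It remains to estimate the size of the balls at $t=0$. Write $M=-M_1k^{3/2}N(k)$.
Since $|w|\leq1$, both $N$ and $\dd N/\dd k$ are bounded in terms of $k_1$ alone.
We have $\Phi_B=\sqrt{k}\,R_B$, where $H^2{R_B}^2-2M_1N/R_B=1$. As $M_1\to0$,
$R_B\to1/H$ and $\dd R_B/\dd k\to0$, uniformly in $k$ and $w$. So the space $t=0$
tends to the round 3-sphere of radius $1/H$. Choosing $k_1$, $M_1$ and $\epsilon$
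small, in this order, makes the volume fraction of the balls as small as we wish.
This completes the proof of Theorem 2.

\bigskip
\centerline{\it 5.3. A consequence for the quasiplane and quasihyperbolic metrics}
\bigskip

Theorem 2 leads to a singularity statement that assumes nothing about the signs of
$M$ and $\Lambda$. {\it If a Szekeres spacetime with $g\leq0$ everywhere has a
complete space of constant $t$, and $\rho\geq0$ does not vanish identically, then
some flow line reaches $\Phi=0$ or a shell crossing at a finite time.} (For related
results on asymptotically de Sitter spacetimes with compact Cauchy surfaces, see
Ref.~\cite{AnGa2002}.)

Suppose the contrary, and take a flow line of class I or II with $Y>0$ and $\mu>0$.
On it $k\leq g\leq0$, and $M\geq0$ by Theorem 2.

If $\Lambda\leq0$, then $\Phi$ is positive and concave, hence constant. This
requires $M=\Lambda=0$. Then (\ref{second}) gives $Y,_{tt}<0$, so $Y$ has a zero.

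If $\Lambda>0$ and $(k,M)\neq(0,0)$, then $\cU$ has a positive lower bound, so
$\Phi$ has a zero. If $\Lambda>0$ and $k=M=0$, then $\Phi\propto{\rm e}^{\pm Ht}$,
and (\ref{second}) gives $Y=c_1\Phi+c_2/\Phi-\mu/(3H^2\Phi^2)$ with constants $c_1$
and $c_2$. This is negative for small $\Phi$. Each case gives a contradiction.

\section{Summary and conclusions}\label{sumconc}

We asked how far the implication found in Ref.~\cite{Kras2026}, from $M<0$ and no
shell crossings to $\rho<0$, extends beyond $\Lambda=0$.

In Secs.~\ref{solns} and \ref{cond}, both classes and all types of quasi-symmetry
were reduced to one problem on a single flow line. Its solution is the set of
necessary and sufficient conditions (\ref{L0}), (\ref{Lneg}) and (\ref{Lpos}), for
zero, negative and positive $\Lambda$, respectively.

In Sec.~\ref{crit}, these conditions were shown to exclude positive density exactly
when $k^3+\zeta\Lambda M^2\leq0$. Here $\zeta=4{\chi_*}^3/3$, and $\chi_*$ is the
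only zero of the integral (\ref{Jreal}). The excluded range contains all solutions
with $\Lambda\leq0$. For any $\Lambda>0$, however small, it leaves out all
$k\geq0$ and an interval of negative $k$. In that remaining range, layers of
ordinary dust with $M<0$ can contract, bounce and expand forever with finite
density.

In Sec.~\ref{global}, such a layer was shown not to fit into a complete space with
$\rho\geq0$ and no shell crossings. Equivalently, for every $\Lambda$ these three
requirements imply $M\geq0$ everywhere. The negative density needed to complete the
space can nevertheless be confined to two arbitrarily small balls.

\end{document}
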